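\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SU}{\mathrm{U}}
\newcommand{\SV}{\mathrm{V}}
\newcommand{\ST}{\mathrm{T}}
\newcommand{\PT}{\mathcal{P}_{\mathrm{T}}}
\newcommand{\PN}{\mathcal{P}_{\mathrm{T}^\perp}}
\newcommand{\PO}{\mathcal{P}_{\Omega}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}[1]{\|#1\|_{2\to\infty}}

\begin{document}

\title{Optimal Sampling Rates for Weighted Matrix Completion\\ with Prior Subspace Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estimates of the column and row spaces of a low-rank matrix can be used in matrix completion by minimizing a weighted nuclear norm. We determine the generic and worst-case sampling rates of this program up to constant factors. Unless the weights are overconfident, the prior enters through one explicit number $\zeta$, and a sampling probability of order $\zeta^2$ is necessary in every instance. A probability of order $(r+\log n)/n+\zeta^2$ suffices for a generic $n\times n$ matrix of rank $r$, and one of order $\eta r\log n/n+\zeta^2$ suffices for every matrix of coherence $\eta$. The first bound is new even without a prior: in the random orthogonal model, nuclear norm minimization succeeds with the optimal $O(n(r+\log n))$ entries, a factor of $\log n$ fewer than previously known. We also give matrices for which an accurate prior saves a polynomial factor.
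\end{abstract}

\section{Introduction}

In matrix completion, each entry of a rank-$r$ matrix $M\in\R^{n\times n}$ is revealed independently with probability $p$, and the task is to find the other entries. The standard method returns the matrix of least nuclear norm that agrees with the observations \cite{CR}. Hariri \cite{Hariri} and Yan et al.\ \cite{Yan} recently showed that it succeeds with high probability when\footnote{The symbols $\lesssim$ and $\gtrsim$ hide constants, which are universal unless stated otherwise. In a hypothesis on a sampling probability, the constant is taken sufficiently large.}
\begin{equation}\label{eq:standard}
p\gtrsim \frac{\eta r\log n}{n},
\end{equation}
where $\eta$ is the coherence of $M$. This is optimal for the worst matrix of a given coherence \cite{CT}. For a typical matrix of rank $r\ge\log n$, it exceeds the count of degrees of freedom by a factor of $\log n$.

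\subsection{Incorporating Prior Knowledge}

Suppose that $r$-dimensional estimates $\widetilde\SU,\widetilde\SV$ of the column and row spaces of $M$ are available. Following Aravkin et al.\ \cite{Aravkin}, one can replace $\|X\|_*$ by $\|Q_LXQ_R\|_*$, where $Q_L$ and $Q_R$ shrink these subspaces by chosen weights. The main completion theorem of Eftekhari, Yang and Wakin \cite[Theorem 2]{EYW} analyzes this program. It reaches the rate \eqref{eq:standard} when the angles between the true and estimated subspaces are $O(1/n)$. For fixed angles it loses a factor of $\log n$, and it carries a further factor that involves the coherence of the prior. This leaves open the following.
\begin{itemize}
\item \textbf{Question:} What sampling rate does the weighted program actually need, and when does the prior change it?
\end{itemize}

\subsection{Simplified Main Result}

We attach to the matrix, the prior and the weights a number $\zeta\in(0,1]$, the largest row norm of two explicit $n\times r$ matrices. Without weights, $\zeta^2=\eta r/n$. Provided that the weights are not small compared with the angles, the weighted program recovers $M$ with high probability if
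\begin{align}
p&\gtrsim \frac{r+\log n}{n}+\zeta^2 &&\text{and $M$ is generic, or}\label{eq:introgeneric}\\
p&\gtrsim \frac{\eta r\log n}{n}+\zeta^2 &&\text{and $M$ is arbitrary.}\label{eq:introworst}
\end{align}
Every term has a matching lower bound. The program succeeds with probability at most $p/\zeta^2$ in every instance. Below the first term of \eqref{eq:introgeneric} no matrix is determined by its samples, and below the first term of \eqref{eq:introworst} some matrices are not.

Thus a logarithmic factor can be removed from \eqref{eq:standard} for generic matrices, and no prior is needed to remove it. What a good prior does is to lower $\zeta$, which can save a polynomial factor for coherent matrices. A prior with a spiky error raises $\zeta$, and can be much worse than no prior.

\subsection{Organization}

Section \ref{sec:problem} fixes the setting, Section \ref{sec:results} states the results, and Section \ref{sec:related} discusses earlier work. Section \ref{sec:commons} reduces recovery to the existence of a dual certificate. The certificate is constructed in Section \ref{sec:flat} for generic matrices and in Section \ref{sec:worst} for arbitrary ones. Section \ref{sec:lower} proves the lower bounds. Two probabilistic lemmas are proved in the appendices.

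\section{Problem Statement}\label{sec:problem}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the entrywise norms. The $i$th row of $X$, viewed as a column vector, is $X_i$, and $\rn{X}=\max_i\|X_i\|$. The standard basis vectors are $\be_i$.

Let $n\ge2$ and $M=M_r+M_{r^+}\in\R^{n\times n}$, where $M_r$ is a truncated singular value decomposition (SVD) of rank $r\ge1$. Let $\SU,\SV$ be the column and row spaces of $M_r$, with orthonormal bases $U,V\in\R^{n\times r}$. The coherence $\eta$ is defined by
\[
\mu:=\frac{\eta r}{n}=\max\left[\rn{U}^2,\rn{V}^2\right].
\]
The set $\Omega$ contains each index pair independently with probability $p\in(0,1]$. Its indicators are $\delta_{ij}$, the operator $\PO$ sets the entries outside $\Omega$ to zero, and $\mathcal{R}_p=p^{-1}\PO$. We observe $Y=\mathcal{R}_p(M+E)$, where $\|\mathcal{R}_p(E)\|_F\le e$.

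\subsection{Standard Low-Rank Matrix Completion}

\begin{prop}\label{prop:standard}
\textbf{\emph{(Matrix completion \cite[Theorem 1.1]{Hariri}, \cite[Theorem 1]{Yan})}}
Let $M=M_r$ be fixed and $p\gtrsim\mu\log n$. Except with probability $n^{-30}$, $M$ is the unique minimizer of $\|X\|_*$ subject to $\PO X=\PO M$.
\end{prop}

The cited theorems give a failure probability of at most $n^{-3}$. The form above follows because success is preserved when $\Omega$ grows, and $\Omega$ can be coupled to contain ten independent samples of rate $p/10$. We use Proposition \ref{prop:standard} only for Theorems \ref{thm:worst} and \ref{thm:weights}(a).

\subsection{Incorporating Prior Knowledge}

Let $u$ be the largest principal angle between $\SU$ and the $r$-dimensional prior $\widetilde\SU$, and $v$ the one between $\SV$ and $\widetilde\SV$. For weights $\lambda,\rho\in(0,1]$, and with $P$ denoting orthogonal projections, put
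\[
Q_L=\lambda P_{\widetilde\SU}+P_{\widetilde\SU^\perp},\qquad Q_R=\rho P_{\widetilde\SV}+P_{\widetilde\SV^\perp}.
\]
We study the program
\begin{equation}\label{eq:program}
\min_X\ f(X):=\|Q_LXQ_R\|_*\quad\text{subject to}\quad\|\mathcal{R}_p(X)-Y\|_F\le e .
\end{equation}
Our goal is the error bound of \cite{EYW}: every solution $\widehat M$ satisfies
\begin{equation}\label{eq:error}
\|\widehat M-M\|_F\lesssim\frac{\|M_{r^+}\|_*}{\sqrt p}+e\sqrt{pn}.
\end{equation}
When $M=M_r$ and $e=0$, this says that $M$ is the unique solution.

Let $S$ be obtained from $Q_LM_rQ_R$ by replacing its nonzero singular values with ones. Define
\begin{equation}\label{eq:zeta}
Z=Q_LSQ_R,\qquad \zeta=\max\left[\rn{ZV},\rn{Z^*U}\right].
\end{equation}
Then $Z$ is a subgradient of $f$ at $M_r$, and $\|Z\|\le1$. Define also $\phi_L,\phi_R\in[0,\pi/2)$ by
\[
\tan\phi_L=\frac{\sqrt{1-\lambda^2}\,\sin u}{\lambda},\qquad
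\tan\phi_R=\frac{\sqrt{1-\rho^2}\,\sin v}{\rho}.
\]
We call the weights \emph{admissible} if $\phi_L+\phi_R\le\pi/3$. Finally, let $\breve U,\breve V$ be orthonormal bases of $\breve\SU=\SU+\widetilde\SU$ and $\breve\SV=\SV+\widetilde\SV$, and set $\breve\mu=\max[\rn{\breve U}^2,\rn{\breve V}^2]\le1$.

\section{Main Results}\label{sec:results}

A random subspace is \emph{$K$-generic} if it is the column span of a matrix $G$ whose $n$ rows are independent and satisfy $\E G_j=0$, $\E G_jG_j^*=I$ and $\|\langle G_j,x\rangle\|_{\psi_2}\le K\|x\|$ for all $x$. Here $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. Uniformly distributed subspaces and spans of random sign matrices are examples.

\begin{thm}\label{thm:generic}
\textbf{\emph{(Generic matrices)}}
Let $\SU,\SV$ be $K$-generic of dimension $r$ and jointly independent of $\Omega$. They may depend on each other. There is a constant $C=C(K)$ such that the following holds except with probability $n^{-20}$. For all priors and admissible weights with
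\[
p\ge C\left(\frac{r+\log n}{n}+\zeta^2\right),
\]
the bound \eqref{eq:error} holds, with a constant that depends only on $K$.
\end{thm}

\begin{rem}\textbf{(Connection to standard matrix completion)}
If $\lambda=\rho=1$, then $\zeta^2=\mu$, and $\mu\lesssim(r+\log n)/n$ with high probability by Lemma \ref{lem:generic}. So ordinary nuclear norm minimization completes a matrix from the random orthogonal model of \cite{CR} with $O(n(r+\log n))$ entries, for every rank and all singular values. In this model Proposition \ref{prop:standard} requires $\log n$ times as many. Note also that Theorem \ref{thm:generic} is uniform over priors, so the prior may be computed from the observed entries themselves.
\end{rem}

\begin{thm}\label{thm:worst}
\textbf{\emph{(Arbitrary matrices)}}
Fix $M$, a prior and admissible weights. If
\[
p\gtrsim\frac{\eta r\log n}{n}+\zeta^2,
\]
then \eqref{eq:error} holds except with probability $n^{-20}$.
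\end{thm}

Call a rank-$r$ matrix $M$ \emph{undetermined} by $\Omega$ if there is $H\ne0$ with $\PO H=0$ and $\operatorname{rank}(M+sH)\le r$ for all $s\in\R$. For small $s$, the matrix $M+sH$ has the same observations as $M$, and nearly the same coherence and angles to any prior. No method can then tell which of these matrices was sampled.

\begin{thm}\label{thm:lower}
\textbf{\emph{(Lower bounds)}}
Let $M=M_r$ be fixed and $e=0$.
\begin{enumerate}
\item[(a)] For every fixed prior and all $\lambda,\rho\in(0,1]$, the probability that $M$ solves Program \eqref{eq:program} is at most $p/\zeta^2$.
\item[(b)] If $p\le(r+\log n)/(8n)$, then $M$ is undetermined with probability at least $1/2$.
\item[(c)] For every positive integer $\ell\le n/r$, there is an $M$ with $\eta r/n=1/\ell$ that is undetermined with probability at least $1/2$ whenever $p\le\min[1/2,\eta r\log n/(4n)]$.
\end{enumerate}
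\end{thm}

Parts (b) and (c) are the familiar obstructions of \cite{CR,CT}, included for completeness.

\begin{rem}\label{rem:weights}\textbf{(On choosing the weights)}
Set
\[
\Delta_L=\sqrt{\lambda^2\cos^2u+\sin^2u},\qquad a_L=\sqrt{\lambda^4\cos^2u+\sin^2u}\,/\Delta_L,
\]
and define $\Delta_R,a_R$ from $\rho,v$ in the same way. Section \ref{sec:canonical} shows that
\begin{equation}\label{eq:zetabound}
\zeta\le\max[a_L\Delta_R,a_R\Delta_L]\sqrt{\breve\mu}\le a_La_R\sqrt{\breve\mu}.
\end{equation}
Suppose that $u,v\le\theta$ with $0<\theta\le\pi/4$, and take $\lambda=\rho=\sqrt{\tan\theta}$, as suggested in \cite{EYW}. Then $\tan^2\phi_L\le(1-\tan\theta)\tan\theta\le1/4$ and $a_L^2\le2\sin\theta$, and likewise on the right. These weights are therefore admissible for all such $\theta$, and $\zeta^2\le4\breve\mu\sin^2\theta$.
\end{rem}

\begin{ex}\label{ex:hurt}\textbf{(A prior that hurts)}
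Let $M=xx^*$ with $x=(0,1,\dots,1)^*/\sqrt{n-1}$. Let both priors be spanned by $\tilde x=x\cos\theta+\be_1\sin\theta$, and write $\lambda=\rho=w$ and $Q=Q_L=Q_R$. Then $Z=Q^2xx^*Q^2/\Delta_L^2$ and
\[
Zx=Q^2x=x-(1-w^2)\cos\theta\,\tilde x .
\]
Hence $s\le\zeta\le\max[s,(n-1)^{-1/2}]$, where $s=(1-w^2)\sin\theta\cos\theta$. For fixed $\theta\in(0,\pi/2)$ and $w<1$, Theorem \ref{thm:lower}(a) shows that the weighted program needs order $n^2$ entries. The unweighted one needs $O(n\log n)$.

If moreover $w<s$, then recovery is impossible unless $(1,1)\in\Omega$, as we verify in Section \ref{sec:lower}. This happens for $w=\theta/2$ and small $\theta$, when $\zeta^2$ can be $O(1/n)$. So admissibility cannot be dropped from Theorem \ref{thm:worst}.
\end{ex}

\begin{rem}\textbf{(Comparison with \cite{EYW})}
In our notation, Theorem 2 in the arXiv text of \cite{EYW} asserts \eqref{eq:error} when $\sin\phi_L+\sin\phi_R\le1/12$ and
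\begin{equation}\label{eq:old}
p\gtrsim\max[\log(a_La_Rn),1]\cdot\mu\log n\cdot\max\left[\beta\left(1+\sqrt{\breve\mu/\mu}\right),1\right],
\end{equation}
where $\beta=(\Delta_L/\Delta_R+\Delta_R/\Delta_L)(a_L\Delta_L+a_R\Delta_R)$. The certificate construction there requires the \emph{square} of the last factor, and some correction is necessary. In Example \ref{ex:hurt} with $w=1/2$ and $\theta=1/100$, condition \eqref{eq:old} allows $p$ of order $\log^2n/\sqrt n$, and recovery then fails with probability tending to one. Once the factor is squared, the right side of \eqref{eq:old} dominates $\mu\log n+\zeta^2$ up to a constant, by \eqref{eq:zetabound}. Theorem \ref{thm:worst} thus contains the corrected statement.
\end{rem}

Admissibility becomes unnecessary if the error of the prior is itself well spread.

\begin{thm}\label{thm:weights}
\textbf{\emph{(Arbitrary weights and angles)}}
For any prior and any $\lambda,\rho\in(0,1]$, the bound \eqref{eq:error} holds except with probability $n^{-20}$ in each of the following cases.
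\begin{enumerate}
\item[(a)] The matrix, prior and weights are fixed, and $p\gtrsim\breve\mu\log n$.
\item[(b)] The spaces $\breve\SU,\breve\SV$ are $K$-generic and jointly independent of $\Omega$, and $p\gtrsim(r+\log n)/n$. Here the constants depend on $K$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:generic} rests on a deterministic property that coherent subspaces can also have. Fix $\eps=10^{-3}$ for the rest of the paper. For $\kappa\ge1$, call $\SV$ \emph{$\kappa$-flat} if
\begin{equation}\label{eq:flat}
\|AV\|_*\le\frac{\kappa}{\sqrt n}\|A\|_1+\eps\|A\|_*\qquad\text{for all }A\in\R^{m\times n}\text{ with }m\le n/\kappa^2 .
\end{equation}

\begin{thm}\label{thm:flat}
\textbf{\emph{(Flat matrices)}}
Let $\SU,\SV$ be fixed and $\kappa$-flat. There is a constant $C=C(\kappa)$ such that the following holds except with probability $n^{-20}$. For all priors and admissible weights with
\[
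p\ge C\left(\frac{r+\sqrt{\eta r}\,\log n}{n}+\zeta^2\right),
\]
the bound \eqref{eq:error} holds, with a constant that depends only on $\kappa$.
\end{thm}

\begin{ex}\textbf{(A prior that helps)}
Let $M=xx^*$ for the unit vector $x=(\eps,b,\dots,b)^*$ with $b>0$. Since $\|Ax\|\le\eps\|A\|+b\|A\|_1$, the span of $x$ is $2$-flat. The unweighted program has $\zeta\ge\eps$ and needs order $n^2$ entries. With any prior within angle $\theta$ and the weights of Remark \ref{rem:weights}, $p\gtrsim\theta^2+\log n/\sqrt n$ suffices. For $\theta\le n^{-1/4}$ this is $O(n^{3/2}\log n)$ entries.
\end{ex}

We do not claim that the term $\sqrt{\eta r}\log n$ in Theorem \ref{thm:flat} is optimal. Nor do we determine the threshold of every individual matrix between the generic and worst cases.

\section{Related Work}\label{sec:related}

Cand\`es and Recht \cite{CR} introduced the random orthogonal model and the dual-certificate approach to completion. The rate was lowered in \cite{CT,Gross,Recht,Chen}, then to $\eta r\log(2\eta r)\log n/n$ by Ding and Chen \cite{DC}, and then to \eqref{eq:standard} in \cite{Hariri,Yan}. For the random orthogonal model with $r\gtrsim\log n$, the resulting bound is $O(nr\log n)$ entries \cite[Section 2.3]{Yan}. With a nonconvex method, Keshavan, Montanari and Oh \cite{KMO} obtained approximate recovery from $O(nr)$ entries, and exact recovery from $O(n\log n)$ entries when the rank, coherence and condition number are bounded.

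The closest work on priors is \cite{EYW}. Section \ref{sec:canonical} is a version of its block decomposition. Later papers use a correlation penalty \cite{ZCL} or several weights \cite{Ardakani}, and measure their gains against the older $\log^2n$ rate. L\'opez \cite{Lopez} allows far fewer samples, at the price of an error term that reflects the inaccuracy of the prior.

Several of our tools are borrowed. Rademacher averages over nuclear-norm balls, combined with contraction, are standard in approximate completion \cite{SS,NW}. Building an exact representation by repeated truncation follows the construction of Kashin representations by Lyubarskii and Vershynin \cite{LV}. The first step of Appendix \ref{app:rounds} is a golfing step \cite{Gross}, and the treatment of noise follows \cite{CP}. The main new ingredient is flatness. It turns an approximation that is uniform over entrywise bounded matrices into an exact certificate. Because the approximation is uniform, one sample serves for all iterations and no logarithm is lost.

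\section{Commons}\label{sec:commons}

\subsection{Support}

The support of $M_r$ is $\ST=\{XV^*+UX'^*:X,X'\in\R^{n\times r}\}$. The projections are $\PN D=(I-UU^*)D(I-VV^*)$ and $\PT D=D-\PN D$. The matrix $\PT D$ is determined by $DV$ and $D^*U$. For $t>0$, we use the norm
\[
\|D\|_{(t)}=\max\left[\|D\|,\ t^{-1}\rn{DV},\ t^{-1}\rn{D^*U}\right].
\]
Note that $\|Z\|_{(t)}\le1$ whenever $t\ge\zeta$. We write $\breve\ST$ for the space built in the same way from $\breve U,\breve V$.

\subsection{Canonical Decomposition}\label{sec:canonical}

Let $P_L$ be the projection onto $Q_L\SU$, and let $\Phi_L=(I-P_L)Q_L$, which vanishes on $\SU$. Define $P_R,\Phi_R$ likewise.

By the theory of principal angles, $\R^n$ is the orthogonal sum of $\SU\cap\widetilde\SU$, of $\breve\SU^\perp$, and of one plane for each nonzero principal angle $\vartheta\le u$. In suitable coordinates on such a plane, $Q_L=\operatorname{diag}(\lambda,1)$, the space $\SU$ contains $x=(\cos\vartheta,\sin\vartheta)$, and $\SU^\perp$ contains $y=(-\sin\vartheta,\cos\vartheta)$. With $\Delta=\|Q_Lx\|$, so that $\Delta^2=\lambda^2+(1-\lambda^2)\sin^2\vartheta$, direct computation gives
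\begin{equation}\label{eq:plane}
\|\Phi_Ly\|=\frac{\lambda}{\Delta},\qquad\|P_LQ_Ly\|=\frac{(1-\lambda^2)\sin\vartheta\cos\vartheta}{\Delta}.
\end{equation}
All these operators preserve the summands. On $\breve\SU^\perp$ we have $\Phi_L=I$ and $P_LQ_L=0$. Therefore
\begin{equation}\label{eq:compare}
\|\Phi_Ly\|\ge\cos\phi_L\,\|y\|,\qquad\|P_LQ_Ly\|\le\tan\phi_L\,\|\Phi_Ly\|\qquad(y\in\SU^\perp).
\end{equation}

The quantities $\|Q_Lx\|$ and $\|Q_L^2x\|/\|Q_Lx\|$ are nondecreasing in $\vartheta$. Hence $\|Q_LU\|=\Delta_L$ and $\|Q_LP_L\|=a_L$, and $\Delta_L\le a_L$ by Cauchy--Schwarz. The same holds on the right. Since $S=P_LSP_R$, we get $\|ZV\|\le a_L\Delta_R$. The columns of $ZV$ lie in $\breve\SU$, so $\rn{ZV}\le a_L\Delta_R\sqrt{\breve\mu}$. This and its transpose prove \eqref{eq:zetabound}.

\begin{lem}\label{lem:growth}
For admissible weights and all $H\in\R^{n\times n}$,
\begin{equation}\label{eq:growth}
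f(M_r+H)-f(M_r)\ge\langle\PT Z,H\rangle+\tfrac12\|\PN H\|_* .
\end{equation}
For arbitrary weights, \eqref{eq:growth} holds with $\breve\ST$ in place of $\ST$.
\end{lem}

\begin{proof}
The subdifferential of the nuclear norm \cite{CR} and the chain rule give
\begin{equation}\label{eq:subdiff}
\partial f(M_r)=\left\{Q_L(S+N)Q_R:\ P_LN=0,\ NP_R=0,\ \|N\|\le1\right\}.
\end{equation}
So the left side of \eqref{eq:growth} is at least $\langle Z,H\rangle+\|\Phi_LH\Phi_R^*\|_*$. Let $W=\PN H$ and $h=\|\Phi_LH\Phi_R^*\|_*=\|\Phi_LW\Phi_R^*\|_*$.

If $\|Ay\|\le c\|By\|$ on the column space of $X$, then $\|AX\|_*\le c\|BX\|_*$. Applying this on both sides with \eqref{eq:compare} yields $h\ge\cos\phi_L\cos\phi_R\|W\|_*$ and
\[
|\langle Z,W\rangle|\le\|P_LQ_LWQ_RP_R\|_*\le h\tan\phi_L\tan\phi_R .
\]
Thus $\langle Z,W\rangle+h\ge\cos(\phi_L+\phi_R)\|W\|_*$, which proves \eqref{eq:growth}.

For the last claim, note that $Z\in\breve\ST$. Also $P_{\breve\SU^\perp}\Phi_L=P_{\breve\SU^\perp}$ and likewise on the right, so $h\ge\|\mathcal{P}_{\breve\ST^\perp}H\|_*$.
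\end{proof}

\subsection{Dual Certificate}

\begin{lem}\label{lem:cert}
Assume \eqref{eq:growth}. Suppose that some $\Lambda$ supported on $\Omega$ satisfies
\begin{equation}\label{eq:cert}
\PT\Lambda=\PT Z,\qquad\|\PN\Lambda\|\le1/4,
\end{equation}
and that
\begin{equation}\label{eq:inj}
\sqrt p\,\|\PT H\|_F\lesssim\sqrt n\,\|\PO H\|_F+\|\PN H\|_*\qquad\text{for all }H.
\end{equation}
Then \eqref{eq:error} holds.
\end{lem}

\begin{proof}
Let $H=\widehat M-M$ and $W=\PN H$. Both $M$ and $\widehat M$ are feasible, so $\|\PO H\|_F\le2pe$. Optimality and $f\le\|\cdot\|_*$ give $f(M_r+H)\le f(M_r)+2\|M_{r^+}\|_*$. Moreover $\|\Lambda\|_F\le2\sqrt n$. By \eqref{eq:growth} and \eqref{eq:cert},
\[
2\|M_{r^+}\|_*\ge\langle\Lambda,H\rangle+\tfrac14\|W\|_*\ge-4pe\sqrt n+\tfrac14\|W\|_* .
\]
This bounds $\|W\|_F\le\|W\|_*$, and \eqref{eq:inj} then bounds $\|\PT H\|_F$.
\end{proof}

\subsection{Probabilistic Tools}

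Since $p\le1$, the hypotheses of our upper bounds force $n$ to exceed any given constant. ``With high probability'' will mean except with probability $O(n^{-21})$. Let $k=30\log n$ and $\E_k[X]=(\E|X|^k)^{1/k}$. Markov's inequality gives $|X|\le3\E_k[X]$ with high probability. Taking a maximum of $n$ variables costs at most a factor of $2$ in $\E_k$. The letter $\xi$ denotes independent uniform signs. We use the following known inequalities.

\begin{enumerate}
\item[(P1)] If an $n\times n$ matrix $X$ has independent centered entries bounded by $b$, and the variances in each row and column sum to at most $\sigma^2$, then $\E_k[\|X\|]\lesssim\sigma+b\sqrt k$ \cite[Corollary 3.12 and Remark 3.13]{BvH}.
\item[(P2)] Independent positive semidefinite matrices $A_i$ of size at most $n$, including scalars, satisfy $\E_k[\|\sum_iA_i\|]\lesssim\|\sum_i\E A_i\|+k\,\E_k[\max_i\|A_i\|]$ \cite[Theorem A.1]{CGT}.
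\item[(P3)] Suppose that $\sum_ix_ix_i^*=I$ in dimension at most $n^2$, with $\|x_i\|^2\le2\mu$. Keep each term independently with probability $q\gtrsim\mu\log n$. The resulting sum is $\succeq qI/2$ except with probability $n^{-30}$ \cite[Theorem 1.1]{Tropp}.
\item[(P4)] For Euclidean vectors $x_i$ and $s\ge2$, $(\E\|\sum_i\xi_ix_i\|^s)^{1/s}\le\sqrt s\,(\sum_i\|x_i\|^2)^{1/2}$. This is the Khintchine--Kahane inequality \cite[Chapter 5]{BLM}.
\item[(P5)] A sum $y$ of independent centered vectors of length at most $b$ satisfies $\E_k[\|y\|]\lesssim\E\|y\|+\sqrt{k\|\E yy^*\|}+kb$. This is Talagrand's concentration inequality \cite[Chapter 12]{BLM}.
\end{enumerate}

In Sections \ref{sec:flat} and \ref{sec:worst}, the bases $U$ and $V$ may have different numbers of columns, each at most $r$. This is needed only for Theorem \ref{thm:weights}.

\section{Analysis for Generic and Flat Matrices}\label{sec:flat}

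We first show that one sample approximates all entrywise bounded matrices at once. We then use flatness to replace any target on $\ST$ by an entrywise bounded matrix, and iterate.

\subsection{Measurement Operator}

Let $\mathcal{K}$ be the unit ball of the norm dual to $\|\cdot\|_{(t)}$, and set
\[
\Gamma=\sup_{H\in\mathcal{K}}\sum_{i,j}\left(1-\frac{\delta_{ij}}{p}\right)|H_{ij}|,\qquad\Xi=(\xi_{ij}\delta_{ij})_{i,j}.
\]

\begin{lem}\label{lem:sampling}
For every $B\in\R^{n\times n}$ there is $\Lambda$ supported on $\Omega$ with $\|B-\Lambda\|_{(t)}\le\Gamma\|B\|_\infty$. For fixed $U,V$,
\begin{equation}\label{eq:gamma}
\E_k[\Gamma]\le4p^{-1}\,\E_k\left[\|\Xi\|_{(t)}\right].
\end{equation}
\end{lem}

\begin{proof}
By duality, the distance from $B$ to the matrices supported on $\Omega$ is $\sup\{\langle B,H\rangle:H\in\mathcal{K},\ \PO H=0\}$. Each such $H$ satisfies $\|H\|_1=\sum_{i,j}(1-\delta_{ij}/p)|H_{ij}|\le\Gamma$, which gives the first claim.

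Symmetrization bounds $\E_k[\Gamma]$ by $2p^{-1}\E_k\big[\sup_{H\in\mathcal{K}}\big|\sum_{i,j}\xi_{ij}|\delta_{ij}H_{ij}|\big|\big]$. Given $\Omega$, the contraction principle \cite[Theorem 4.12]{LT} removes the inner absolute values at the cost of a factor of $2$. The supremum that remains is $\|\Xi\|_{(t)}$.
\end{proof}

\subsection{Flattening}

In this subsection, $\SU$ and $\SV$ are $\kappa$-flat and
\begin{equation}\label{eq:trange}
\frac{\kappa}{\eps^2}\sqrt{\frac rn}\le t\le\frac1{2\kappa}.
\end{equation}
Then $m:=\lceil nt^2\rceil\le2nt^2\le n/\kappa^2$. Let $\Pi_J$ be the coordinate projection onto an index set $J$. Applying \eqref{eq:flat} to one row supported on $J$ gives
\begin{equation}\label{eq:smallsets}
\|\Pi_JV\|\le\kappa\sqrt{|J|/n}+\eps\le2\eps\qquad\text{whenever }|J|\le r/(\eps t)^2 .
\end{equation}
If $X$ has at most $m$ rows, then $\langle XV^*,A\rangle\le\|X\|(\kappa n^{-1/2}\|A\|_1+\eps\|A\|_*)$ for all $A$. The right side is the support function of the sum of a cube and a spectral-norm ball. Hence we can write
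\begin{equation}\label{eq:dualflat}
XV^*=B+N,\qquad\|B\|_\infty\le\kappa\|X\|/\sqrt n,\qquad\|N\|\le\eps\|X\|.
\end{equation}

The set $J_0=\{j:\|V_j\|>\eps t\}$ is small enough for \eqref{eq:smallsets}. Put $\Pi=I-\Pi_{J_0}$ and $\bar V=\Pi V(V^*\Pi V)^{-1}$. Since $V^*\Pi V\succeq(1-4\eps^2)I$,
\begin{equation}\label{eq:vbar}
\bar V^*V=I,\qquad\|\bar V-V\|\le3\eps,\qquad\rn{\bar V}\le2\eps t .
\end{equation}
Define $\bar U$ from $U$ in the same way.

\begin{lem}\label{lem:oneside}
If $X$ has $n$ rows, $\|X\|\le1$ and $\rn{X}\le t$, then $XV^*\Pi=B+N$ with $\|B\|_\infty\le2\kappa t/\sqrt n$ and $\|N\|_{(t)}\le6\eps$.
\end{lem}

\begin{proof}
We use the theorem of Marcus, Spielman and Srivastava \cite[Corollary 1.5]{MSS}: vectors with $\sum_ix_ix_i^*=I$ and $\|x_i\|\le t$ can be split into $\ell$ groups, on each of which $\|\sum x_ix_i^*\|\le(\ell^{-1/2}+t)^2$. It also applies when $\sum_ix_ix_i^*\preceq I$, by adjoining short vectors.

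Apply it to the rows of $X$ with $\ell=\lceil t^{-2}\rceil$, and cut each group into pieces of at most $m$ rows. This splits $X$ into at most $\ell+n/m\le4/t^2$ row blocks, each of spectral norm at most $2t$. Apply \eqref{eq:dualflat} to each block and stack the results. We obtain $XV^*=B'+N'$ with
\[
\|B'\|_\infty\le\frac{2\kappa t}{\sqrt n},\qquad\rn{N'}\le2\eps t,\qquad\|N'\|\le\frac2t\cdot2\eps t=4\eps .
\]

It remains to control the columns. Let $J=\{j\notin J_0:\|U^*N'\be_j\|>4\eps t\}$. Since $\|U^*N'\|_F^2\le16\eps^2r$, we have $|J|\le r/t^2$. Set
\[
B=B'(\Pi-\Pi_J),\qquad N=N'(\Pi-\Pi_J)+XV^*\Pi_J ,
\]
so that $B+N=XV^*\Pi$. By \eqref{eq:smallsets}, $\|N\|\le6\eps$ and $\rn{NV}\le\rn{N}\le4\eps t$. The $j$th column of $U^*N$ vanishes for $j\in J_0$. It has norm $\|U^*XV_j\|\le\eps t$ for $j\in J$, and norm at most $4\eps t$ for all other $j$.
\end{proof}

\begin{lem}\label{lem:uniform}
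\textbf{\emph{(Uniform dual certificate)}}
Suppose in addition that
\begin{equation}\label{eq:gammacond}
t\,\Gamma/\sqrt n\le\eps/(8\kappa).
\end{equation}
Then for every $D\in\R^{n\times n}$ there is $\Lambda$ supported on $\Omega$ with $\PT\Lambda=\PT D$ and $\|\PN\Lambda\|\le\frac14\|D\|_{(t)}$.
\end{lem}

\begin{proof}
Assume that $\|D\|_{(t)}=1$, and put
\[
X=DV,\qquad X'=(I-\bar VV^*)D^*U,\qquad F=X\bar V^*+\bar UX'^* .
\]
By \eqref{eq:vbar}, $V^*X'=0$, $\|X'\|\le3$ and $\rn{X'}\le3t$. It follows that $FV=DV$ and $F^*U=D^*U$, so $\PT F=\PT D$. Also
\[
\|\PN F\|\le\|X\|\|\bar V-V\|+\|\bar U-U\|\|X'\|\le12\eps .
\]
Apply Lemma \ref{lem:oneside} to $\frac12X(V^*\Pi V)^{-1}$ to decompose $X\bar V^*$. Decompose $\bar UX'^*$ with the transposed lemma and the factor $\frac16$ in place of $\frac12$. Together these give
\[
F=B+N,\qquad\|B\|_\infty\le16\kappa t/\sqrt n,\qquad\|N\|_{(t)}\le48\eps .
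\]
By Lemma \ref{lem:sampling} and \eqref{eq:gammacond}, some $\Lambda^{(1)}$ supported on $\Omega$ has $\|B-\Lambda^{(1)}\|_{(t)}\le2\eps$. The residual $D^{(1)}=F-\Lambda^{(1)}$ satisfies
\[
\|D^{(1)}\|_{(t)}\le50\eps,\qquad\PT\Lambda^{(1)}=\PT(D-D^{(1)}),\qquad\|\PN\Lambda^{(1)}\|\le62\eps .
\]
This step is deterministic and homogeneous, so we may repeat it on $D^{(1)}$, and so on. The series $\Lambda=\sum_{s\ge1}\Lambda^{(s)}$ converges, its projection onto $\ST$ telescopes to $\PT D$, and $\|\PN\Lambda\|\le62\eps/(1-50\eps)<1/4$.
\end{proof}

\subsection{Body of the Analysis}

The next lemma is proved in Appendix \ref{app:generic}.

\begin{lem}\label{lem:generic}
There is $\kappa=\kappa(K)$ with the following property. Let $G\in\R^{n\times r}$ define a $K$-generic subspace with orthonormal basis $V$, and let $r\le n/\kappa^2$. With high probability, $\sigma_{\min}(G)\ge\sqrt n/2$, the subspace is $\kappa$-flat, and $\rn{V}^2\lesssim(r+\log n)/n$. The constants depend only on $K$.
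\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:generic}, \ref{thm:weights}(b) and \ref{thm:flat}]
We may assume that the condition on $p$ holds with $\zeta$ omitted. Take $t=c\sqrt p/\kappa$ for a small universal constant $c$. Then \eqref{eq:trange} holds and $np\ge k$. By (P1), $\E_k[\|\Xi\|]\lesssim\sqrt{np}$. Hence \eqref{eq:gamma} gives
\begin{equation}\label{eq:chi}
\frac{t}{\sqrt n}\E_k[\Gamma]\lesssim\frac c\kappa+\frac{\chi}{p\sqrt n},\qquad
\chi:=\E_k\left[\rn{\Xi V}+\rn{\Xi^*U}\right].
\end{equation}

In Theorem \ref{thm:flat}, each row $\sum_j\Xi_{ij}V_j$ of $\Xi V$ has covariance $pI$ and summands of length at most $\sqrt\mu$. The same is true of $\Xi^*U$. So (P5) gives $\chi\lesssim\sqrt{p(r+k)}+k\sqrt{\eta r/n}$.

In Theorem \ref{thm:generic}, apply \eqref{eq:gamma} conditionally on the two factor matrices, and then integrate over the event that both satisfy Lemma \ref{lem:generic}. This gives \eqref{eq:chi} with the moments restricted to that event. There we may take $V=G(G^*G)^{-1/2}$, so that
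\[
\rn{\Xi V}\le\frac2{\sqrt n}\max_i\Big\|\sum_j\Xi_{ij}G_j\Big\|.
\]
Given $\Xi$, each sum is a sub-Gaussian vector in dimension at most $r$, with constant $O(K\|\Xi\|)$. Its length therefore has conditional $\E_k$ of order at most $K\|\Xi\|\sqrt{r+k}$. The same argument applies to $U$, and so $\chi\lesssim K\sqrt{p(r+k)}$.

In both cases, taking $c$ small and then $C$ large makes \eqref{eq:gammacond} hold with high probability. This event does not involve the prior or the weights. Whenever $\zeta\le t$, Lemma \ref{lem:uniform} with $D=Z$ gives \eqref{eq:cert}.

For \eqref{eq:inj}, let $\PT H\ne0$ and apply Lemma \ref{lem:uniform} to $D=t\,\PT H/\|\PT H\|_F$, which has $\|D\|_{(t)}\le1$. The resulting $\Lambda$ has $\|\Lambda\|_F\le2\sqrt n$, and
\[
t\|\PT H\|_F=\langle\Lambda,H\rangle-\langle\PN\Lambda,H\rangle\le2\sqrt n\|\PO H\|_F+\tfrac14\|\PN H\|_* .
\]
Lemmas \ref{lem:growth} and \ref{lem:cert} now prove Theorems \ref{thm:generic} and \ref{thm:flat}.

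For Theorem \ref{thm:weights}(b), repeat the argument with $\breve U,\breve V,\breve\ST,2r$ in place of $U,V,\ST,r$. The last claim of Lemma \ref{lem:growth} replaces admissibility. All rows and columns of $Z$ have norm at most $\sqrt{\breve\mu}$, and $\sqrt{\breve\mu}\le t$ by Lemma \ref{lem:generic}.
\end{proof}

\section{Analysis for Arbitrary Matrices}\label{sec:worst}

Proposition \ref{prop:standard} supplies certificates only for partial isometries with incoherent column and row spaces. We first extend it to all targets whose rows and columns have size $\sqrt\mu$. We then reduce the target $Z$, whose rows may be much larger, to that case without paying a logarithm on $\zeta^2$.

\begin{lem}\label{lem:dilation}
Fix $D\in\R^{n\times n}$, and let $\Omega_3$ be a sample of rate $q\gtrsim\mu\log n$. With high probability, some $\Lambda$ supported on $\Omega_3$ satisfies $\PT\Lambda=\PT D$ and $\|\PN\Lambda\|\le3\|D\|_{(\sqrt\mu)}$.
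\end{lem}

\begin{proof}
Assume that $\|D\|_{(\sqrt\mu)}=1$. The matrices $X=DV$ and $X'=(I-VV^*)D^*U$ have spectral norm at most $1$ and row norms at most $2\sqrt\mu$. Set
\[
A=\begin{bmatrix}U&X\\0&V\end{bmatrix},\qquad B=\begin{bmatrix}X'&V\\U&0\end{bmatrix}.
\]
The upper left block of $AB^*$ is $UX'^*+XV^*=\PT D$. From $\|A(a,b)\|^2=\|Ua+Xb\|^2+\|b\|^2$ and $\|a\|\le\|Ua+Xb\|+\|b\|$, the singular values of $A$ lie in $[1/\sqrt3,\sqrt3]$. The same holds for $B$. Orthonormal bases $\hat U,\hat V$ of their ranges thus have squared row norms at most $15\mu$, and $AB^*=3\hat U\Theta\hat V^*$ for a square matrix $\Theta$ with $\|\Theta\|\le1$.

By the SVD and Carath\'eodory's theorem for the cube, $\Theta$ is a convex combination of at most $2n+1$ orthogonal matrices $O$. Extend $\Omega_3$ by independent draws to a sample of rate $q$ on a $2n\times2n$ array. By Proposition \ref{prop:standard} and a union bound, with high probability each $\hat UO\hat V^*$ minimizes the nuclear norm given its sampled entries. Each then has a subgradient $\hat UO\hat V^*+W_O$ supported on the sample, with $\hat U^*W_O=0$, $W_O\hat V=0$ and $\|W_O\|\le1$.

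Combining these subgradients gives a matrix $AB^*+W$ supported on the sample, with $A^*W=0$, $WB=0$ and $\|W\|\le3$. The first block column of $A$ and the second block column of $B$ show that the upper left block of $W$ lies in $\ST^\perp$. Take $\Lambda$ to be the upper left block of $AB^*+W$.
\end{proof}

The second step is proved in Appendix \ref{app:rounds}.

\begin{lem}\label{lem:rounds}
Fix $F\in\R^{n\times n}$ with all row and column norms at most $z$ and with $\|F\|_\infty\le z\sqrt\mu$. Let $\Omega_1,\Omega_2$ be independent samples of rate $q\gtrsim\mu\log n$. With high probability, some $\Lambda'$ supported on $\Omega_1\cup\Omega_2$ satisfies $\|F-\Lambda'\|_{(\sqrt\mu)}\lesssim z/\sqrt q$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:worst} and \ref{thm:weights}(a)]
Couple $\Omega$ to contain three independent samples $\Omega_1,\Omega_2,\Omega_3$ of rate $q=p/3$. The matrix
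\[
F=\PT Z=ZVV^*+UU^*Z-UU^*ZVV^*
\]
has row and column norms at most $\zeta+\sqrt\mu$, and entries at most $2\zeta\sqrt\mu+\mu$ in magnitude. Lemma \ref{lem:rounds} with $z=2\zeta+\sqrt\mu$ produces $\Lambda'$. Condition on $\Omega_1,\Omega_2$ and apply Lemma \ref{lem:dilation} to $D=F-\Lambda'$, obtaining $\Lambda''$. Then $\Lambda=\Lambda'+\Lambda''$ has $\PT\Lambda=\PT Z$ and
\[
\|\PN\Lambda\|\le\|D\|+3\|D\|_{(\sqrt\mu)}\lesssim\frac{\zeta+\sqrt\mu}{\sqrt p}.
\]
So \eqref{eq:cert} holds under the hypothesis on $p$.

Next, $\|\PT(\be_i\be_j^*)\|_F^2\le2\mu$. By (P3), with high probability every $H$ satisfies
\[
\sqrt{p/2}\,\|\PT H\|_F\le\|\PO\PT H\|_F\le\|\PO H\|_F+\|\PN H\|_* .
\]
This gives \eqref{eq:inj}, and Lemmas \ref{lem:growth} and \ref{lem:cert} prove Theorem \ref{thm:worst}. For Theorem \ref{thm:weights}(a), use $\breve U,\breve V,\breve\ST,\breve\mu$ throughout, with $\sqrt{\breve\mu}$ in place of $\zeta$.
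\end{proof}

\section{Analysis for the Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) We have $\zeta>0$ because $\langle Z,M\rangle=f(M)>0$. By symmetry, assume that $\zeta=\be_i^*ZVy$ for some $i$ and some unit vector $y$, neither depending on $\Omega$. If $M$ solves the program, then some $\Lambda\in\partial f(M)$ is supported on $\Omega$. By \eqref{eq:subdiff}, $\|\Lambda\|\le1$ and $\Lambda V=ZV$. Cauchy--Schwarz gives
\[
\zeta^2=(\be_i^*\Lambda Vy)^2\le\sum_j\delta_{ij}\langle V_j,y\rangle^2 .
\]
The right side has mean $p$, so Markov's inequality finishes the proof.

(b) If row $i$ has fewer than $r$ samples, some nonzero vector $Vy$ vanishes at all of them. Then $H=\be_i(Vy)^*$ shows that $M$ is undetermined. If $r\ge\log n$, then $np\le r/4$, and the first row has fewer than $r$ samples with probability at least $3/4$. Otherwise $np\le\frac14\log n$, and each row is empty with probability $(1-p)^n\ge\exp(-2np)\ge n^{-1/2}$. Some row is then empty with probability at least $1-\exp(-\sqrt n)$.

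(c) Let the columns of $V$ be the normalized indicators of $r$ disjoint sets of size $\ell$, and let $M=VV^*$. Each row misses the first set with probability $(1-p)^\ell\ge n^{-1/2}$. With probability at least $1-\exp(-\sqrt n)$ some row $i$ does so, and we take $H=\be_i(V\be_1)^*$.
\end{proof}

It remains to check the last claim of Example \ref{ex:hurt}. There $Z_{11}=s^2/\Delta_L^2$, and $\|\Phi_L\be_1\|=\|\Phi_R\be_1\|=w/\Delta_L$ by \eqref{eq:plane}. By \eqref{eq:subdiff}, every $\Lambda\in\partial f(M)$ has $\Lambda_{11}\ge(s^2-w^2)/\Delta_L^2$. If $w<s$, no subgradient is supported on $\Omega$ unless $(1,1)\in\Omega$.

\appendices

\section{Proof of Lemma \ref{lem:generic} (Generic Subspaces Are Flat)}\label{app:generic}

If $\kappa$ is large in terms of $K$, then $\sigma_{\min}(G)\ge\sqrt n/2$ except with probability exponentially small in $n$ \cite[Theorem 4.6.1]{Ver}. The rows are sub-Gaussian, so $\max_j\|G_j\|^2\lesssim K^2(r+\log n)$ with high probability. This gives the bound on $\rn{V}$.

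For flatness, padding with zero rows lets us take $m=\lfloor n/\kappa^2\rfloor$. Let
\[
\mathcal{A}=\left\{A\in\R^{m\times n}:\frac{\kappa}{\sqrt n}\|A\|_1+\eps\|A\|_*\le1\right\},\qquad
\mathcal{T}=\left\{X^*A:A\in\mathcal{A},\ X\in\R^{m\times r},\ \|X\|\le1\right\}.
\]
Since $\|AV\|_*\le2\|AG\|_*/\sqrt n$, it suffices to prove that
\begin{equation}\label{eq:goal}
\sup_{A\in\mathcal{A}}\|AG\|_*=\sup_{\Theta\in\mathcal{T}}\langle G^*,\Theta\rangle\le\sqrt n/2 .
\end{equation}
We estimate the Gaussian width $\omega(\mathcal{T})=\E\sup_{\Theta\in\mathcal{T}}\langle N,\Theta\rangle$, where $N$ is a standard Gaussian matrix of the appropriate size.

The first step separates $X$ from $A$ while retaining the nuclear-norm constraint. Write $|A|=(AA^*)^{1/2}\in\R^{m\times m}$, and attach to each pair $(X,A)$ the matrix $B=X^*|A|\in\R^{r\times m}$. Then $\|B\|_*\le1/\eps$. The Araki--Yamagami inequality \cite{AY} states that $\||A|-|A'|\|_F\le\sqrt2\|A-A'\|_F$. For two pairs it gives
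\begin{align*}
\|X^*A-X'^*A'\|_F&\le\|A-A'\|_F+\|(X-X')^*|A'|\|_F\\
&\le\|A-A'\|_F+\|X^*(|A'|-|A|)\|_F+\|B-B'\|_F\\
&\le3\left(\|A-A'\|_F^2+\|B-B'\|_F^2\right)^{1/2}.
\end{align*}
An $r\times m$ standard Gaussian matrix has expected norm at most $\sqrt r+\sqrt m\le2\sqrt n/\kappa$. The Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ver} therefore yields
\[
\omega(\mathcal{T})\le3\,\omega(\mathcal{A})+\frac{6\sqrt n}{\eps\kappa}.
\]

Next, split an $m\times n$ standard Gaussian matrix as $N'+N''$, where $N'$ keeps the entries of magnitude at most $\sqrt\kappa$. For $A\in\mathcal{A}$ we have $\langle N',A\rangle\le\sqrt{n/\kappa}$ and $\langle N'',A\rangle\le\|N''\|/\eps$. The entries of $N''$ are independent, centered and identically distributed, so Lata{\l}a's theorem \cite{Latala} gives $\E\|N''\|\lesssim\sqrt n\,(\E|N''_{11}|^4)^{1/4}$. With $g$ a standard Gaussian variable, we conclude that
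\[
\frac{\omega(\mathcal{T})}{\sqrt n}\lesssim\frac1{\sqrt\kappa}+\frac1\eps\left(\E\,g^4\mathbf{1}_{|g|>\sqrt\kappa}\right)^{1/4}+\frac1{\eps\kappa}.
\]
The right side tends to zero as $\kappa\to\infty$.

The rows of $G$ are independent and centered, so $\|\langle G^*,\Theta\rangle\|_{\psi_2}\lesssim K\|\Theta\|_F$ for all $\Theta$. The set $\mathcal{T}$ contains $0$ and has Frobenius radius at most $1/\eps$. By Talagrand's comparison inequality in its tail form \cite[Section 8.6]{Ver},
\[
\sup_{\Theta\in\mathcal{T}}\langle G^*,\Theta\rangle\lesssim K\left(\omega(\mathcal{T})+s/\eps\right)
\]
except with probability $2\exp(-s^2)$. Choose $\kappa$ large in terms of $K$, and $s$ a small multiple of $\eps\sqrt n/K$. Then \eqref{eq:goal} holds except with probability exponentially small in $n$. \qed

\section{Proof of Lemma \ref{lem:rounds} (Removing Heavy Rows and Columns)}\label{app:rounds}

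Put $\sigma=z/\sqrt q$ and $\nu=\mu/q$. We may assume that $k\nu\le1$. In this appendix $\delta_{ij}$ are the indicators of $\Omega_1$. Let $N=F-q^{-1}\mathcal{P}_{\Omega_1}F$. Its entries are independent, centered and bounded by $\sigma\sqrt\nu$, and their variances sum to at most $\sigma^2$ in each row and column. By (P1), $\|N\|\lesssim\sigma$ with high probability.

We use $\Omega_2$ to match $NV$ exactly, one row at a time. Let $\Pi_i$ be the coordinate projection onto the positions of $\Omega_2$ in row $i$. Set
\[
L_i=\Pi_iV(V^*\Pi_iV)^{-1}\quad\text{if }V^*\Pi_iV\succeq qI/2,\qquad L_i=0\quad\text{otherwise}.
\]
The $L_i$ are independent and identically distributed. For all $j,l$ and every unit vector $b$,
\begin{equation}\label{eq:L}
\|L_iV_l\|^2\le2\nu,\qquad|\be_j^*L_iV_l|\le2\nu,\qquad
\E\|L_i^*b\|^2\le\frac4{q^2}\E\|V^*\Pi_ib\|^2\le4\left(\|V^*b\|^2+\nu\right).
\end{equation}
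Let $\Lambda_{\rm row}$ have $i$th row $\sum_lN_{il}L_iV_l$. It is supported on $\Omega_2$. By (P3), with high probability $V^*L_i=I$ for all $i$, and then $\Lambda_{\rm row}V=NV$. We will show that
\begin{equation}\label{eq:rowclaim}
\E_k[\|\Lambda_{\rm row}\|]\lesssim\sigma,\qquad\E_k\left[\rn{\Lambda_{\rm row}^*U}\right]\lesssim\sigma\sqrt\mu .
\end{equation}

This suffices. The transposed construction gives $\Lambda_{\rm col}$ with $\Lambda_{\rm col}^*U=N^*U$ and the corresponding bounds. Take $\Lambda'=q^{-1}\mathcal{P}_{\Omega_1}F+\Lambda_{\rm row}+\Lambda_{\rm col}$. Then $D=F-\Lambda'=N-\Lambda_{\rm row}-\Lambda_{\rm col}$ satisfies $DV=-\Lambda_{\rm col}V$ and $D^*U=-\Lambda_{\rm row}^*U$. Hence $\|D\|_{(\sqrt\mu)}\lesssim\sigma$ with high probability.

To prove \eqref{eq:rowclaim}, condition on $\Omega_2$ and symmetrize. At the cost of a factor of $2$, the rows of $\Lambda_{\rm row}$ may be replaced by
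\[
y_i=q^{-1}\sum_l\xi_{il}\delta_{il}F_{il}L_iV_l .
\]
Let $\Sigma_i=\E_\xi\,y_iy_i^*$ and $s_i=q^{-2}\sum_l\delta_{il}F_{il}^2$. The $\Sigma_i$ are independent. By (P2), $\E_k[\max_is_i]\lesssim\sigma^2+k\nu\sigma^2\lesssim\sigma^2$. By \eqref{eq:L},
\[
\operatorname{tr}\Sigma_i\le2\nu s_i,\qquad\be_j^*\Sigma_i\be_j\le4\nu^2s_i .
\]
The column bound on $F$ and the identity $\sum_lV_lV_l^*=I$ give, for unit $b$,
\[
\sum_i\E\,b^*\Sigma_ib=\frac1q\sum_l\Big(\sum_iF_{il}^2\Big)\E\langle L_1^*b,V_l\rangle^2\le4\sigma^2\left(\|V^*b\|^2+\nu\right).
\]
This is at most $8\sigma^2$ in general, and at most $8\sigma^2\nu$ for $b=\be_j$. Two more applications of (P2) yield
\begin{equation}\label{eq:variances}
\E_k\Big[\Big\|\sum_i\Sigma_i\Big\|\Big]\lesssim\sigma^2,\qquad
\E_k\Big[\sum_i\be_j^*\Sigma_i\be_j\Big]\lesssim\sigma^2\nu .
\end{equation}

After symmetrization, the $j$th row of $\Lambda_{\rm row}^*U$ is $\sum_i\langle y_i,\be_j\rangle U_i$. Given both samples, this is a sum of fixed vectors with random signs, whose second moment is at most $\mu\sum_i\be_j^*\Sigma_i\be_j$. By (P4) and \eqref{eq:variances}, its length has $\E_k$ of order at most $\sqrt{k\mu\sigma^2\nu}\le\sigma\sqrt\mu$. Taking the maximum over $j$ proves the second bound in \eqref{eq:rowclaim}.

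For the first bound, condition on both samples and let $R=\max_i\operatorname{tr}\Sigma_i$, which we may assume is positive. For each integer $d\ge1$, H\"older's inequality and (P4) give
\[
\E_\xi\,b^*(y_iy_i^*)^db=\E_\xi\|y_i\|^{2d-2}\langle y_i,b\rangle^2\le(2d)^dR^{d-1}b^*\Sigma_ib\le6^dd!\,R^{d-1}b^*\Sigma_ib .
\]
Summing the exponential series shows that $\E_\xi\exp(y_iy_i^*/(12R))\preceq I+\Sigma_i/R$. The matrix Laplace transform bound \cite[Theorem 3.6]{Tropp} now gives, for all $x\ge0$,
\[
\mathbb{P}_\xi\Big\{\Big\|\sum_iy_iy_i^*\Big\|\ge12\Big\|\sum_i\Sigma_i\Big\|+12Rx\Big\}\le n\exp(-x).
\]
Integrating this tail, and then averaging over the samples, we find that
\[
\E_k\Big[\Big\|\sum_iy_iy_i^*\Big\|\Big]\lesssim\E_k\Big[\Big\|\sum_i\Sigma_i\Big\|\Big]+k\,\E_k[R]\lesssim\sigma^2+k\nu\sigma^2\lesssim\sigma^2 .
\]
Since $\|\sum_iy_iy_i^*\|$ is the squared spectral norm of the matrix with rows $y_i$, this proves the first bound in \eqref{eq:rowclaim}. \qed

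\end{document}
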